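\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Orb}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gap}{gap}

\title{Exact Sampling from HCIZ Densities, and a Sharp Poincar\'e Inequality and Sampler for Real Matrix Bingham Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Harish-Chandra--Itzykson--Zuber (HCIZ) distribution has density proportional to $e^{\Tr(YX)}$ on the conjugation orbit of an $n\times n$ matrix $\Lambda$. For the unitary group, Leake, McSwiggen and Vishnoi gave approximate samplers whose cost depends on the accuracy and on the entries of $Y$ and $\Lambda$. We give an exact sampler that uses an expected $O(n^4)$ arithmetic operations for all $Y$ and $\Lambda$.

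We then turn to the orthogonal group, where their reduction to log-concave sampling is not available. We prove that on the real rank-$k$ projections every density proportional to $e^{\Tr(YP)}$ satisfies a Poincar\'e inequality with constant $1/2$, and that this constant is optimal for all $n$ and $k$. This yields a sampler for real matrix Bingham distributions of any rank, with error $\xi$ in infinity distance and expected cost polynomial in $n$, linear in $\log(1/\xi)$, and bounded independently of $Y$. In particular, the exponential mechanism for private principal component analysis can be run efficiently over the reals.
\end{abstract}

\section{Introduction}

Let $Y$ and $\Lambda$ be $n\times n$ Hermitian or real symmetric matrices. Let $\Orb_\Lambda$ be the orbit of $\Lambda$ under conjugation by $\mathrm U(n)$ or $\mathrm O(n)$ respectively, and let $\mu_\Lambda$ be its invariant probability measure. Write $\langle Y,X\rangle=\Tr(Y^*X)$.

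\begin{problem}[Sampling from orbits]\label{prb}
Sample $X\in\Orb_\Lambda$ from the probability measure
\begin{equation}\label{eq:nu}
d\nu(X)\propto e^{\langle Y,X\rangle}\,d\mu_\Lambda(X).
\end{equation}
\end{problem}

\noindent
In the unitary case the normalizing constant is explicit. Put $V(x)=\prod_{i<j}(x_i-x_j)$.

\begin{theorem}[HCIZ formula \cite{HC,IZ}]\label{thm:HCIZ}
If the Hermitian matrices $\Lambda$ and $Y$ have eigenvalues $\lambda$ and $y$, then
\[
I(\lambda,y):=\int e^{\langle Y,X\rangle}\,d\mu_\Lambda(X)=\Big(\prod_{p=1}^{n-1}p!\Big)\frac{\det[e^{\lambda_iy_j}]}{V(\lambda)V(y)},
\]
where the right side is extended by continuity to repeated eigenvalues.
\end{theorem}

\paragraph{Unitary orbits.}
Leake, McSwiggen and Vishnoi \cite{LMV} reduced the unitary case to sampling a log-linear density on a Gelfand--Tsetlin polytope. They reach total variation error $\xi$ at a cost polynomial in $\log(1/\xi)$ and the bit size of the input. For error $\xi$ in infinity divergence, their cost is also polynomial in $1/\xi$ and in the spectral ranges of $Y$ and $\Lambda$. Mangoubi and Vishnoi \cite{MV} replaced $1/\xi$ by $\log(1/\xi)$, keeping the dependence on the ranges. Faster general log-concave samplers with strong guarantees, such as that of Kook and Vempala \cite{KV}, can also be run on the polytope. All of these algorithms are approximate.

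\paragraph{Statistics.}
For the orthogonal group and a rank-$k$ projection $\Lambda$, the measure \eqref{eq:nu} is the matrix Langevin distribution on the real Grassmannian. Choosing a uniform orthonormal basis of the sampled subspace gives the matrix Bingham distribution \cite{Chikuse}. Efficient sampling from these distributions is listed as an open problem in \cite{LMV}, which solves the complex analogue.

For $k=1$ there are the exact samplers of Ge, Lee, Lu and Risteski \cite{GLLR} and of Kent, Ganeiber and Mardia \cite{KGM}; the complexity of the latter is analyzed by Power \cite{Power}. For larger $k$ one commonly uses Hoff's Gibbs sampler \cite{Hoff}. Yun and Dudeja \cite{YD} give a sampler whose error vanishes as $n\to\infty$, for fixed $k$ and under spectral assumptions. Langevin dynamics is known to mix rapidly at high temperature by Bakry--\'Emery theory, and at low temperature under nondegeneracy assumptions; see \cite{Capel}. We know of no earlier polynomial bound covering all $k$ and $Y$.

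\paragraph{Differential privacy.}
The exponential mechanism \cite{MT} for principal component analysis of real data is a draw from a real matrix Bingham distribution \cite{CSS}. Kapralov and Talwar \cite{KT} implemented it for $k=1$ and left higher ranks open. The mechanism of \cite{LMV} handles every rank, but it samples a complex projection.

\paragraph{Our contributions.}
We count operations on real numbers. Arithmetic, comparisons, $\exp$, $\log$, and uniform and Gaussian variates have unit cost. As in \cite{LMV} we allow exact diagonalization, and we charge $O(n^3)$ for it. We do not analyze rounding errors.

Our first result removes both the error and the dependence on the input from the main theorems of \cite{LMV}.

\begin{theorem}[Main result -- unitary orbits]\label{thm:unitary}
There is an algorithm that, given any $n\times n$ Hermitian matrices $Y$ and $\Lambda$, outputs a matrix with law exactly $\nu$. Its expected number of operations is $O(n^4)$, with a universal implied constant.
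\end{theorem}

\noindent
Our second result solves the real matrix Bingham problem. We write $d_\infty(\hat\nu,\nu)\le\xi$ if $e^{-\xi}\nu\le\hat\nu\le e^{\xi}\nu$.

\begin{theorem}[Main result -- orthogonal orbits]\label{thm:real}
Let $Y$ and $\Lambda$ be real symmetric. Suppose that one of them has two distinct eigenvalues, of multiplicities $k\le n-k$; the other is arbitrary. There is an algorithm that, given $\xi\in(0,1]$, outputs a matrix whose law $\hat\nu$ satisfies $d_\infty(\hat\nu,\nu)\le\xi$. Its expected number of operations is
\[
O\big(k^3n^5\log^2n+kn^4\log n\,\log(1/\xi)\big),
\]
with a universal implied constant.
\end{theorem}

\noindent
The key is an inequality that holds at all temperatures. For $1\le k<n$, let $\Gr$ be the manifold of real $n\times n$ orthogonal projections of rank $k$, with the Frobenius metric. Let $\mu$ be its invariant probability measure, and let $d\nu_Y\propto e^{\langle Y,P\rangle}d\mu$.

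\begin{theorem}[Sharp Poincar\'e inequality]\label{thm:PI}
For every real symmetric $Y$ and every smooth $f:\Gr\to\R$,
\[
\Var_{\nu_Y}(f)\le\frac12\int|\nabla f|^2\,d\nu_Y .
\]
For each $n$ and $k$, no constant smaller than $\frac12$ works for all $Y$.
\end{theorem}

\begin{theorem}[Differentially private low-rank approximation]\label{thm:DP}
Let $A=\sum_u v_uv_u^\top$, where $v_u\in\R^n$ and $|v_u|\le1$, and let $\gamma_1\ge\dots\ge\gamma_n$ be its eigenvalues. For $\eps\in(0,1]$, running Theorem \ref{thm:real} on $\Gr$ with $Y=\eps A/4$ and $\xi=\eps/4$ is $\eps$-differentially private. The output is a real rank-$k$ projection $P$ with
\[
\E\langle A,P\rangle\ge\sum_{i=1}^k\gamma_i-\frac{19\,k(n-k)}{\eps}.
\]
\end{theorem}

\noindent
Relative error $\delta$ is thus reached once $\sum_{i\le k}\gamma_i\ge19kn/(\eps\delta)$, without the factor $\log(1/\delta)$ of \cite{LMV}. Error of order $kn/\eps$ can also be obtained by post-processing the additive-noise mechanisms in \cite{DNM}. What is new here is that the real exponential mechanism itself is efficient.

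We do not solve Problem \ref{prb} for the orthogonal group when $Y$ and $\Lambda$ both have at least three distinct eigenvalues. Section \ref{sec:overview} explains where the argument stops.

\section{Rayleigh triangles, Grassmannians, and pencils}

We write $|\cdot|$ for the Frobenius norm, $\|\cdot\|$ for the operator norm, and $X[j]$ for the upper left $j\times j$ block of $X$. The \emph{Rayleigh triangle} of a Hermitian matrix $X$ has rows $x^{(1)},\dots,x^{(n)}$, where $x^{(j)}$ lists the eigenvalues of $X[j]$ in decreasing order. The triangles with top row $x^{(n)}=\lambda$ form the Gelfand--Tsetlin polytope $GT(\lambda)$.

\begin{proposition}[{\cite[Theorem 2.3 and Section 4]{LMV}}]\label{prop:LMV}
In the unitary case, let $Y$ be diagonal and $X\sim\nu$.
\begin{enumerate}
\item The Rayleigh triangle of $X$ has a log-linear density on $GT(\lambda)$, with respect to Lebesgue measure on its affine span.
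\item The conditional law of $X$ given its triangle can be sampled exactly with $n$ diagonalizations and $O(n^3)$ further operations.
\end{enumerate}
\end{proposition}

The group $\mathrm{GL}_n(\R)$ acts on $\Gr$: the point $g\cdot P$ is the projection onto $g(\operatorname{range}P)$. For $A\in\R^{n\times n}$, put
\[
D_Af(P)=\frac{d}{ds}f(e^{sA}\cdot P)\Big|_{s=0}.
\]
The next lemma is standard. The first identity says that the gradient flow of $\langle Y,P\rangle$ is the continuous power method; see \cite{HM}.

\begin{lemma}[Gradient and Laplacian]\label{lem:generator}
Let $Y$ be symmetric and $H(P)=\langle Y,P\rangle$. For any orthonormal basis $v_1,\dots,v_n$ of $\R^n$, put $A_{ij}=v_jv_i^\top-v_iv_j^\top$. Then, on all of $\Gr$,
\[
\langle\nabla H,\nabla f\rangle=D_Yf,\qquad \Delta f=\frac12\sum_{i<j}D_{A_{ij}}^2f .
\]
\end{lemma}

\begin{proof}
The velocity of $e^{sY}\cdot P$ at $s=0$ is $(I-P)YP+PY(I-P)$. This is the orthogonal projection of $Y$ onto the tangent space at $P$, which is $\nabla H$.

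The matrices $A_{ij}/\sqrt2$ form an orthonormal basis of the skew-symmetric matrices, so $\sum D_{A_{ij}}^2$ does not depend on the basis $(v_i)$. To evaluate it at $P$, let $v_1,\dots,v_k$ span the range of $P$. For $i\le k<j$, the curves $e^{sA_{ij}}\cdot P$ are geodesics of speed $\sqrt2$, and their velocities form an orthogonal basis of the tangent space. The other curves are constant.
\end{proof}

\begin{definition}[Pencil]
Given subspaces $W_-\subset W_+\subset\R^n$ of dimensions $k-1$ and $k+1$, the associated pencil is $\ell=\{P\in\Gr: W_-\subset\operatorname{range}P\subset W_+\}$.
\end{definition}

\noindent
A pencil is a circle. If $v_1,v_2$ is an orthonormal basis of $W_+\cap W_-^\perp$, its points have ranges
\[
W_-\oplus\R\big(\cos\tfrac\theta2\,v_1+\sin\tfrac\theta2\,v_2\big),\qquad\theta\in\R/2\pi\mathbb Z.
\]
For smooth real functions $f,h$ on $\Gr$, we restrict to $\ell$ and take the Douglas form \cite{Douglas}:
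\begin{equation}\label{eq:douglas}
[f,h]_\ell=\frac1{4\pi^2}\iint\frac{(f(\theta)-f(\theta'))(h(\theta)-h(\theta'))}{4\sin^2\frac{\theta-\theta'}2}\,d\theta\,d\theta'
=\sum_{j\in\mathbb Z}|j|\,\hat f(j)\overline{\hat h(j)} .
\end{equation}
Its classical M\"obius invariance gives the following.

\begin{lemma}[Invariance]\label{lem:invariance}
Every $g\in\mathrm{GL}_n(\R)$ maps pencils to pencils, and $[f,h]_{g\ell}=[f\circ g,h\circ g]_\ell$. The form does not depend on the choice of $v_1,v_2$.
\end{lemma}

\begin{proof}
The image $g\ell$ is the pencil of $gW_-\subset gW_+$. The map $g$ induces a linear isomorphism $W_+/W_-\to gW_+/gW_-$, so it acts on the slope $u=\tan(\theta/2)$ by a fractional linear map. The same holds for a change of $v_1,v_2$. Such maps preserve the measure
\[
\frac{d\theta\,d\theta'}{4\sin^2\frac{\theta-\theta'}2}=\frac{du\,du'}{(u-u')^2}.\qedhere
\]
\end{proof}

\section{Technical overview}\label{sec:overview}

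\paragraph{The unitary case.}
We keep the reduction of \cite{LMV} to the Rayleigh triangle, but sample the triangle directly. Given one row, the next row lies in a box. Its density is a determinant in which each variable occupies a single row. By multilinearity, every one-dimensional conditional density is explicit. These densities are log-concave, so each can be sampled exactly with $O(1)$ expected trials. The determinantal structure of Gelfand--Tsetlin patterns is well known \cite{Metcalfe}, and sampling by updating determinants is standard for discrete planar structures \cite{Wilson}.

\paragraph{The Poincar\'e inequality.}
Over the reals the triangle is not log-concave. Already for $n=2$ and $Y=0$, the entry $X_{11}$ has an arcsine law. We use a maximum principle instead. Take an eigenfunction of the Langevin generator $\Delta+D_Y$, and a pencil on which its Douglas form is largest. The drift only moves pencils to pencils, so it contributes nothing at the maximum, however large $Y$ is. Every rotation in $\Delta$ contributes with the right sign, and the rotation along the pencil supplies the spectral gap.

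This argument needs the gradient flow of $\langle Y,X\rangle$ to be induced by linear maps, in the metric whose Laplacian is a sum of squares of rotations. That fails on orbits with three or more distinct eigenvalues.

\paragraph{From the inequality to an algorithm.}
We use the proximal sampler of Lee, Shen and Tian \cite{LST} in the ambient space of symmetric matrices. Since $|P|^2=k$ on $\Gr$, observing $P$ through Gaussian noise leads to a posterior of the same form, $\nu_{Y+S}$. For a precise enough observation, $Y+S$ has a large gap between its $k$th and $(k+1)$st eigenvalues. The posterior is then nearly Gaussian in a suitable chart, and rejection sampling is efficient. Related Gaussian approximations appear in \cite{Chikuse,YD}. All of our estimates are uniform in $Y$.

\section{The sampling algorithm of Theorem \ref{thm:unitary}}

\subsection{Description of the algorithm}

After a change of basis we may assume that $Y=\diag(y)$.
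\begin{enumerate}
\item \textbf{Sample the triangle.} Set $x^{(n)}=\lambda$. For $q=n,\dots,2$, sample $x^{(q-1)}$ from its conditional law given $x^{(q)},\dots,x^{(n)}$, one entry at a time.
\item \textbf{Sample the matrix.} Draw $X$ given the triangle by Proposition \ref{prop:LMV}, and output it.
\end{enumerate}

\subsection{The law of one row}

Fix $q$. Let $\delta_1>\dots>\delta_r$ be the distinct entries of $x^{(q)}$, with multiplicities $n_1,\dots,n_r$. Put $\eta=(y_1-y_q,\dots,y_{q-1}-y_q)$. Let $\psi(x)\in\R^{q-1}$ be the row vector listing the functions $x^pe^{cx}$, where $c$ runs over the distinct entries of $\eta$ and $p\ge0$ is less than the multiplicity of $c$.

\begin{lemma}[Conditional density of a row]\label{lem:row}
Under $\nu$, and given $x^{(q)},\dots,x^{(n)}$, the row $x^{(q-1)}$ consists of $n_l-1$ copies of each $\delta_l$ together with points $z_i\in(\delta_{i+1},\delta_i)$, $1\le i<r$. Let $M(z)$ be the square matrix with rows
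\[
\psi(z_1),\dots,\psi(z_{r-1}),\qquad \psi^{(p)}(\delta_l)\quad(1\le l\le r,\ 0\le p\le n_l-2).
\]
Then $\det M(z)$ has no zero in the box $\prod_i(\delta_{i+1},\delta_i)$, and the density of $z$ on this box is a constant multiple of it.
\end{lemma}

\begin{proof}
First work under $\mu_\Lambda$. By invariance under $\mathrm U(q)$, the block $X[q]$ is conditionally uniform on its orbit. By Cramer's rule,
\[
\frac{\det(s-X[q-1])}{\det(s-X[q])}=\sum_{l=1}^r\frac{w_l}{s-\delta_l}.
\]
Here $w_l$ is the squared length of the projection of the last basis vector onto the $l$th eigenspace of $X[q]$. The vector $w$ has the Dirichlet density, proportional to $\prod_lw_l^{n_l-1}$. This gives the stated form of $x^{(q-1)}$, and
\[
w_l=\prod_i(\delta_l-z_i)\Big/\prod_{j\ne l}(\delta_l-\delta_j).
\]
Thus $w$ is an injective affine function of the coefficients of $\prod_i(s-z_i)$, and the Jacobian of $z\mapsto w$ is a constant multiple of $V(z)$. So the density of $z$ under $\mu_\Lambda$ is proportional to
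\begin{equation}\label{eq:haarrow}
V(z)\prod_{i,l}|z_i-\delta_l|^{n_l-1}.
\end{equation}

Next, $\langle Y,X\rangle-\langle\diag(\eta),X[q-1]\rangle$ depends only on the traces of $X[q],\dots,X[n]$, which are fixed by the conditioning. Given also $x^{(q-1)}$, the block $X[q-1]$ is uniform on its orbit. Passing from $\mu_\Lambda$ to $\nu$ therefore multiplies \eqref{eq:haarrow} by the positive factor $I(x^{(q-1)},\eta)$, up to normalization.

Now apply Theorem \ref{thm:HCIZ}, replacing coinciding rows and columns by successive derivatives. It shows that $I(x^{(q-1)},\eta)$ equals $\det M(z)$ divided by \eqref{eq:haarrow}, up to a nonzero factor independent of $z$. Both claims follow.
\end{proof}

\subsection{Sampling one entry}

Rejection samplers of the following kind are due to Devroye \cite{Devroye}.

\begin{lemma}[One-dimensional sampling]\label{lem:1d}
A log-concave density on $\R$ with known mean and variance can be sampled exactly with an expected $O(1)$ evaluations of the density and $O(1)$ other operations.
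\end{lemma}

\begin{proof}
Rescale to a density $g$ with mean $0$ and variance $1$. Then $g\le1$ and $g(0)\ge1/8$ \cite[Lemma 5.5]{LV}. If $g(24)>g(0)/e$, then $g\ge1/(8e)$ on $[0,24]$, which is impossible since $24>8e$. The same argument applies at $-24$. Log-concavity now gives $g(x)\le e^{-|x|/24}$ for $|x|\ge24$, and hence $g(x)\le e^{1-|x|/24}$ everywhere. Rejection sampling from this envelope takes $48e$ trials on average.
\end{proof}

\subsection{Correctness and number of operations}

\begin{proof}[Proof of Theorem \ref{thm:unitary}]
Suppose $z_1,\dots,z_{i-1}$ have been drawn. Obtain $B_i$ from $M(z)$ by replacing $\psi(z_j)$ with $\int_{\delta_{j+1}}^{\delta_j}\psi$ for $i\le j<r$. By multilinearity, $\det B_i$ is the integral of $\det M(z)$ over the remaining variables. It is nonzero because the integrand has constant sign. By multilinearity and Cramer's rule, the conditional density of $z_i$ is
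\[
g_i(x)=\psi(x)B_i^{-1}e_i,\qquad \delta_{i+1}<x<\delta_i .
\]
By Proposition \ref{prop:LMV}, it is a marginal of a log-linear density on a section of a convex polytope. It is therefore log-concave, by Pr\'ekopa's theorem.

Evaluating $g_i$ costs $O(q)$ operations. So does computing its mean and variance, since the integrals of $x^pe^{cx}$ satisfy a first-order recurrence in $p$. Lemma \ref{lem:1d} thus draws $z_i$ exactly at expected cost $O(q)$.

Forming and inverting $B_1$ costs $O(q^3)$. The matrices $B_i$ and $B_{i+1}$ differ in one row, so each later inverse costs $O(q^2)$ by a rank-one update. One row of the triangle therefore costs $O(q^3)$, and Step 1 costs $O(n^4)$ in expectation. Step 2 is exact and costs $O(n^4)$.
\end{proof}

\section{Proof of Theorem \ref{thm:PI}}

\subsection{The inequality}

By Lemma \ref{lem:generator}, the operator $L=\Delta+D_Y$ is symmetric in $L^2(\nu_Y)$, and $-\int fLf\,d\nu_Y=\int|\nabla f|^2d\nu_Y$. It is elliptic and $\Gr$ is compact and connected, so there is an orthonormal basis of smooth eigenfunctions. It suffices to show that if $f$ is real and nonconstant and $Lf=-\gamma f$, then $\gamma\ge2$.

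The pencils form a single $\mathrm O(n)$-orbit, so $[f,f]_\ell$ attains its maximum at some pencil $\ell$. This maximum is positive. Otherwise $f$ would be constant on every pencil, and hence constant, because exchanging basis vectors one at a time joins any two subspaces by a chain of pencils.

For any $A\in\R^{n\times n}$, Lemma \ref{lem:invariance} shows that the smooth function
\[
s\mapsto[f\circ e^{sA},f\circ e^{sA}]_\ell=[f,f]_{e^{sA}\ell}
\]
is largest at $s=0$. Its first and second derivatives give
\begin{equation}\label{eq:max}
[f,D_Af]_\ell=0,\qquad [f,D_A^2f]_\ell\le-[D_Af,D_Af]_\ell\le0 .
\end{equation}

Extend the vectors $v_1,v_2$ that parametrize $\ell$ to an orthonormal basis, and use this basis in Lemma \ref{lem:generator}. The rotation $e^{sA_{12}}$ maps $\ell$ to itself by $\theta\mapsto\theta+2s$, so $D_{A_{12}}^2=4\partial_\theta^2$ on $\ell$. Apply the first part of \eqref{eq:max} to $Y$, and the second part to every $A_{ij}$ other than $A_{12}$. With \eqref{eq:douglas}, this gives
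\[
-\gamma[f,f]_\ell=[f,Lf]_\ell\le2[f,\partial_\theta^2f]_\ell=-2\sum_j|j|^3|\hat f(j)|^2\le-2[f,f]_\ell .
\]
Hence $\gamma\ge2$.

\subsection{Optimality}

Let $Y=s\diag(1,\dots,1,0,0,-1,\dots,-1)$, with the zeros in positions $k$ and $k+1$. The maximizers of $\langle Y,P\rangle$ form a pencil, and $\nu_Y$ is invariant under the rotations along it. So as $s\to\infty$, the measure $\nu_Y$ converges weakly to the uniform measure on this pencil.

Take $f(P)=P_{kk}$. It equals $\cos^2(\theta/2)$ on the pencil, and $|\nabla f|^2=2f(1-f)$ on $\Gr$. Thus $\Var_{\nu_Y}(f)\to1/8$ and $\int|\nabla f|^2d\nu_Y\to1/4$. \qed

\section{The sampling algorithm of Theorem \ref{thm:real}}

It suffices to sample $\nu_Y$ on $\Gr$ for $k\le n/2$. Indeed, if $\Lambda$ has eigenvalues $a$ and $b$ of multiplicities $k$ and $n-k$, we output $bI+(a-b)P$ with $P\sim\nu_{(a-b)Y}$.

If instead $Y$ has two distinct eigenvalues, we first sample $Y'\in\Orb_Y$ with density proportional to $e^{\langle\Lambda,Y'\rangle}$. We then choose $O$ uniformly among the orthogonal matrices with $O^\top YO=Y'$, at cost $O(n^3)$. This $O$ has density proportional to $e^{\Tr(O\Lambda O^\top Y)}$, so we output $O\Lambda O^\top$. Neither reduction increases $d_\infty$.

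\subsection{Description of the algorithm}

Set
\[
m=k(n-k),\quad R=(1000m)^{m/2},\quad t=512\log R,\quad T=1+\big\lceil t\big(tk+\log R+\log(2/\xi)\big)\big\rceil .
\]
Let $P_*$ project onto $k$ leading eigenvectors of $Y$.
\begin{enumerate}
\item \textbf{Start.} Draw $P_0$ from $\nu_{Y+12mP_*}$.
\item \textbf{Iterate.} For $j=0,\dots,T-1$, draw a standard Gaussian $G_j$ in the space of symmetric matrices with the Frobenius norm. Set $S_j=tP_j+\sqrt t\,G_j$, and draw $P_{j+1}$ from $\nu_{Y+S_j}$.
\item \textbf{Output} $P_T$.
\end{enumerate}
Each $P_j$ is drawn exactly, by the rejection sampler of Lemma \ref{lem:reject}.

\subsection{A chart for the Grassmannian}

Let $A$ be symmetric with eigenvalues $a_1\ge\dots\ge a_n$, and work in its eigenbasis. Define
\[
\gap(A)=a_k-a_{k+1},\qquad E_A(P)=a_1+\dots+a_k-\langle A,P\rangle\ge0 .
\]
For $W\in\R^{(n-k)\times k}$, put $Q(W)=\sum_{j,i}w_{ji}W_{ji}^2$, where $w_{ji}=a_i-a_{k+j}\ge\gap(A)$. Let
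\[
\varphi(x)=\begin{cases}x,&0\le x\le\frac12,\\[2pt] 1-\frac12(\frac32-x)^2,&\frac12\le x\le\frac32.\end{cases}
\]
This is an increasing, concave, $1$-Lipschitz bijection onto $[0,1]$, so $\varphi(x)\ge2x/3$.

Let $\Omega=\{W:\|W\|^2<3/2\}$. For $W\in\Omega$ with singular values $\sqrt{x_1},\dots,\sqrt{x_k}$, let $Z$ have the same singular vectors and the singular values $\sqrt{\varphi(x_i)}$. Define
\[
P(W)=FF^\top\in\Gr,\qquad F=\begin{bmatrix}(I-Z^\top Z)^{1/2}\\ Z\end{bmatrix},
\]
and
\[
J(W)=\prod_{i<j}\frac{\varphi(x_i)-\varphi(x_j)}{x_i-x_j}\;\prod_i\Big(\frac{\varphi(x_i)}{x_i}\Big)^{\frac{n-2k-1}2}\frac{\varphi'(x_i)}{\sqrt{1-\varphi(x_i)}} .
\]
The purpose of $\varphi$ is to keep $J$ bounded. Finally, let $\rho_A(W)=J(W)e^{-E_A(P(W))}$ on $\Omega$ and $\rho_A=0$ elsewhere, and put $N(A)=\int\rho_A\,dW$.

\begin{lemma}[The density in the chart]\label{lem:chart}
If $W$ has density $\rho_A/N(A)$, then $P(W)\sim\nu_A$. Moreover, $N(A)=c_{n,k}\int e^{-E_A}d\mu$ for a constant $c_{n,k}$, and
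\begin{align}
e^{-Q(W)}\le\rho_A(W)&\le e^{|W|^2-Q(W)}&&\text{if }\|W\|^2\le\tfrac12,\label{eq:inner}\\
\rho_A(W)&\le e^{|W|^2-\frac23Q(W)}&&\text{for all }W.\label{eq:outer}
\end{align}
\end{lemma}

\begin{proof}
Under $\mu$, the block $P[k]$ has the matrix beta distribution with parameters $k/2$ and $(n-k)/2$. The eigenvalues $s_i$ of $I-P[k]$ under $\mu$, and the squared singular values $x_i$ under Lebesgue measure $dW$, have densities proportional to
\[
|V(s)|\prod_is_i^{\frac{n-2k-1}2}(1-s_i)^{-\frac12}\qquad\text{and}\qquad|V(x)|\prod_ix_i^{\frac{n-2k-1}2}
\]
respectively \cite[Chapter 3]{Muirhead}. Both measures are invariant under $\mathrm O(k)\times\mathrm O(n-k)$, whose orbits are indexed by $s$ and by $x$. The map $W\mapsto P(W)$ is equivariant and gives $s_i=\varphi(x_i)$. It therefore pushes $J\,dW$ on $\Omega$ forward to a multiple of $\mu$. This proves the first two claims.

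The factors in the first product of $J$ are at most $1$, and they equal $1$ when $\|W\|^2\le\frac12$. If $x_i\le\frac12$, the $i$th factor in the second product is $(1-x_i)^{-1/2}\in[1,e^{x_i}]$. If $x_i>\frac12$, then $\varphi'/\sqrt{1-\varphi}=\sqrt2$ and $\frac12\le\varphi(x_i)\le x_i$. Since $n\ge2k$, the factor is then at most $2\sqrt{x_i}\le e^{x_i}$. Thus $J\le e^{|W|^2}$ on $\Omega$, and $J\ge1$ when $\|W\|^2\le\frac12$.

Write $A-a_kI=\diag(A_+,-A_-)$, where the blocks $A_+$ and $A_-$ are positive semidefinite of sizes $k$ and $n-k$. Then
\begin{align*}
E_A(P(W))&=\langle A_+,\varphi(W^\top W)\rangle+\langle A_-,\varphi(WW^\top)\rangle,\\
Q(W)&=\langle A_+,W^\top W\rangle+\langle A_-,WW^\top\rangle .
\end{align*}
So $E_A(P(W))\ge\frac23Q(W)$ on $\Omega$, and $E_A(P(W))=Q(W)$ when $\|W\|^2\le\frac12$.
\end{proof}

\subsection{Rejection sampling}

\begin{lemma}[Exact draws from $\nu_A$]\label{lem:reject}
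Put $B(A)=e^{-1/2}(2/m)^{m/2}\prod_{j,i}(1+w_{ji})^{-1/2}$. Then
\[
B(A)\le N(A)\le R\,B(A).
\]
There is an exact rejection sampler for $\nu_A$ that costs $O(n^3)$ per trial. Its expected number of trials is at most $R$ for every $A$, and at most $3$ if $\gap(A)\ge12m$.
\end{lemma}

\begin{proof}
On the box $|W_{ji}|\le(2m(1+w_{ji}))^{-1/2}$ we have $|W|^2+Q\le\frac12$. Integrating the lower bound in \eqref{eq:inner} over this box gives $N(A)\ge B(A)$.

On $\Omega$ we have $|W|^2\le3k/2$, so \eqref{eq:outer} gives the Gaussian envelope
\[
\rho_A\le e^{5k/2}\,e^{-\frac23(|W|^2+Q)} .
\]
Its integral is $e^{(5k+1)/2}(3\pi m/4)^{m/2}B(A)$. This is at most $R\,B(A)$, because $5k+1\le6m$ and $3\pi e^6/4<1000$. This proves the claims for general $A$.

Now let $g=\gap(A)\ge12m$, so that $|W|^2\le Q/g$. If $\|W\|^2>\frac12$, then $Q>g/2$, and hence $(\frac16-\frac1g)Q\ge m-\frac12$. Using \eqref{eq:outer} in this region and \eqref{eq:inner} outside it, we get
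\[
\rho_A\le e^{-(1-1/g)Q}+e^{1/2-m}e^{-Q/2}.
\]
This envelope is a mixture of two Gaussians. With $N_0=\int e^{-Q}dW$, its integral is
\[
N_0\big((1-1/g)^{-m/2}+e^{1/2-m}2^{m/2}\big)\le N_0\big(\sqrt{12/11}+\sqrt{2/e}\big)<2N_0 .
\]
Under the density $e^{-Q}/N_0$ we have $\E|W|^2\le m/(2g)\le1/24$. Markov's inequality and \eqref{eq:inner} then give $N(A)\ge\frac{11}{12}N_0$. The expected number of trials is thus below $24/11$.

In both cases a trial needs $m$ Gaussian variates and one singular value decomposition.
\end{proof}

\begin{lemma}[Exponential moment of the energy]\label{lem:energy}
For every symmetric $A$, we have $\int e^{E_A/2}d\nu_A\le8^m$.
\end{lemma}

\begin{proof}
The integral equals $N(A/2)/N(A)$. Let $Q$ be the form associated with $A$. Apply \eqref{eq:outer} to $A/2$, rescale $W$ by $\sqrt3$, and use \eqref{eq:inner}:
\[
N(A/2)\le e^{3k/2}\int_\Omega e^{-Q/3}dW=e^{3k/2}3^{m/2}\int_{\|W\|^2<1/2}e^{-Q}dW\le8^mN(A).\qedhere
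\]
\end{proof}

\subsection{Correctness}

Let $h_j$ be the density of $P_j$ with respect to $\nu_Y$, and let $K$ be the Markov operator of one iteration.

Suppose $P\sim\nu_Y$ and $S=tP+\sqrt t\,G$, with $G$ an independent standard Gaussian. The likelihood of $P$ given $S$ is proportional to $e^{\langle S,P\rangle-t|P|^2/2}$. Since $|P|^2=k$, the conditional law of $P$ given $S$ is $\nu_{Y+S}$. Hence $K=CC^*$, where
\[
(Cg)(P)=\E[g(S)\mid P],\qquad (C^*f)(S)=\E[f(P)\mid S].
\]
In particular, $K$ is self-adjoint on $L^2(\nu_Y)$ and $h_{j+1}=Kh_j$.

For densities on Euclidean space, contraction of the proximal sampler under a Poincar\'e inequality is proved in \cite{CCSW}. We give a direct argument for our singular measure.

\begin{lemma}[Contraction]\label{lem:contract}
On functions of mean zero in $L^2(\nu_Y)$, the norm of $K$ is at most $t/(t+2)\le e^{-1/t}$.
\end{lemma}

\begin{proof}
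Let $g$ be bounded. The function $f=Cg$ extends smoothly to all symmetric matrices by $f(X)=\E\,g(tX+\sqrt t\,G)$. Its derivative in a unit direction $U$ is $\sqrt t\operatorname{Cov}\big(g(tX+\sqrt t\,G),\langle G,U\rangle\big)$. By Cauchy--Schwarz, $|\nabla f(P)|^2\le t\Var(g(S)\mid P)$. Theorem \ref{thm:PI} and the law of total variance give
\[
\Var f\le\tfrac t2\,\E\Var(g(S)\mid P)=\tfrac t2(\Var g-\Var f).
\]
So $\Var(Cg)\le\frac t{t+2}\Var g$. By density this holds for all square-integrable $g$, and the claim follows from $K=CC^*$.
\end{proof}

\begin{lemma}[Warm start]\label{lem:warm}
For every $j\ge0$, we have $h_j\le R^2$.
\end{lemma}

\begin{proof}
Let $Y_0=Y+12mP_*$. Then $E_{Y_0}\ge E_Y$, and each weight $w_{ji}$ of $Y_0$ exceeds that of $Y$ by $12m$. By Lemmas \ref{lem:chart} and \ref{lem:reject},
\[
h_0\le\frac{N(Y)}{N(Y_0)}\le R\,\frac{B(Y)}{B(Y_0)}\le R\,(1+12m)^{m/2}\le R^2 .
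\]
The Markov operator $K$ preserves this bound.
\end{proof}

\begin{lemma}[Infinity distance]\label{lem:mix}
The law of $P_T$ is within $d_\infty$-distance $\xi$ of $\nu_Y$.
\end{lemma}

\begin{proof}
With respect to $\nu_Y$, the operator $K$ has the kernel
\[
\kappa(P,P')=\E_G\frac{e^{\langle S,P'\rangle}}{\int e^{\langle S,X\rangle}d\nu_Y(X)},\qquad S=tP+\sqrt t\,G .
\]
Let $\bar P$ be the mean of $\nu_Y$. It is positive semidefinite and $|\bar P|^2\le k$. By Jensen's inequality the denominator is at least $e^{\langle S,\bar P\rangle}$, so
\[
\kappa(P,P')\le\exp\big(t\langle P,P'-\bar P\rangle+\tfrac t2|P'-\bar P|^2\big)\le e^{2tk}.
\]
As $\kappa(P,\cdot)$ is a probability density, its $L^2(\nu_Y)$-norm is at most $e^{tk}$. In the same way, Lemma \ref{lem:warm} gives $\|h_0-1\|_{L^2}\le R$. By Cauchy--Schwarz and Lemma \ref{lem:contract}, for every $P$,
\[
|h_T(P)-1|\le e^{tk}\|h_{T-1}-1\|_{L^2}\le e^{tk}R\,e^{-(T-1)/t}\le\xi/2 .
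\]
Since $\xi\le1$, it follows that $|\log h_T|\le\xi$.
\end{proof}

\subsection{Number of operations}

\begin{lemma}[The observation opens a gap]\label{lem:gap}
For every $P\in\Gr$, we have $\gap(Y+tP)\ge t-2E_Y(P)$.
\end{lemma}

\begin{proof}
Let $\sigma_j$ denote the sum of the $j$ largest eigenvalues, so that $\gap=2\sigma_k-\sigma_{k-1}-\sigma_{k+1}$. By Ky Fan's maximum principle,
\begin{align*}
\sigma_k(Y+tP)&\ge\langle Y+tP,P\rangle=\sigma_k(Y)-E_Y(P)+tk,\\
\sigma_{k-1}(Y+tP)&\le\sigma_{k-1}(Y)+t(k-1),\\
\sigma_{k+1}(Y+tP)&\le\sigma_{k+1}(Y)+tk .
\end{align*}
Combine these and use $\gap(Y)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Lemma \ref{lem:mix} gives the accuracy, so it remains to count trials. The first draw takes at most $3$ on average, since $\gap(Y+12mP_*)\ge12m$.

Fix $j$. By Lemmas \ref{lem:warm} and \ref{lem:energy}, and since $8^m\le R$,
\[
\Pr[E_Y(P_j)>t/8]\le R^3e^{-t/16}\le1/R .
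\]
A standard Gaussian symmetric matrix satisfies $\Pr[\|G\|>\sqrt{2n}+u]\le2e^{-u^2/2}$ for $u\ge0$ \cite[Theorem II.11]{DS}. We have $\log R\ge3m\ge n$ and $\sqrt t/8=2\sqrt{2\log R}$. Taking $u=\sqrt{2\log R}$ gives
\[
\Pr\big[\|G_j\|>\sqrt t/8\big]\le2/R .
\]
Outside these two events, Lemma \ref{lem:gap} and Weyl's inequality give
\[
\gap(Y+S_j)\ge t-t/4-t/4\ge12m .
\]
By Lemma \ref{lem:reject}, the draw of $P_{j+1}$ takes at most $3+R\cdot(3/R)=6$ trials on average.

The expected total cost is therefore $O(n^3T)$. Since $t=O(kn\log n)$, this is the stated bound.
\end{proof}

\section{Differentially private rank-$k$ approximation}

Two datasets are neighbors if they differ in one vector. A mechanism is $\eps$-differentially private if its output laws on any two neighbors are within $d_\infty$-distance $\eps$.

\begin{proof}[Proof of Theorem \ref{thm:DP}]
The substitution $(P,Y)\mapsto(I-P,-Y)$ exchanges $k$ with $n-k$ and preserves $E_Y(P)$. So the sampler and Lemma \ref{lem:energy} apply for all $1\le k<n$.

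\emph{Privacy.} Neighbors satisfy $A-A'=vv^\top-v'v'^\top$, so $|\langle A-A',P\rangle|\le1$ on $\Gr$. The unnormalized densities of $\nu_{\eps A/4}$ and $\nu_{\eps A'/4}$ thus differ by a factor of at most $e^{\eps/4}$, and so do their integrals. The two measures are therefore within $d_\infty$-distance $\eps/2$. Each of the two sampling errors adds at most $\eps/4$.

\emph{Utility.} The output law is at most $e^{1/4}\nu_{\eps A/4}$. Lemma \ref{lem:energy} gives $\E\,e^{\eps E_A(P)/8}\le e^{1/4}8^m$. By Jensen's inequality,
\[
\E\,E_A(P)\le\frac8\eps\Big(m\log8+\frac14\Big)\le\frac{19m}\eps .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Capel} \'A.~Capel, M.~Castrill\'on L\'opez, S.~Iblisdir, A.~Lucia, P.~P\'aez Velasco, and D.~P\'erez Garc\'ia. Rapid mixing for Gibbs measures in Riemannian manifolds. arXiv:2606.13453, 2026.

\bibitem{CSS} K.~Chaudhuri, A.~Sarwate, and K.~Sinha. A near-optimal algorithm for differentially-private principal components. \emph{J. Mach. Learn. Res.}, 14:2905--2943, 2013.

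\bibitem{CCSW} Y.~Chen, S.~Chewi, A.~Salim, and A.~Wibisono. Improved analysis for a proximal algorithm for sampling. In \emph{COLT}, 2022.

\bibitem{Chikuse} Y.~Chikuse. \emph{Statistics on Special Manifolds}. Springer, 2003.

\bibitem{DS} K.~Davidson and S.~Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~I. North-Holland, 2001.

\bibitem{Devroye} L.~Devroye. A note on generating random variables with log-concave densities. \emph{Statist. Probab. Lett.}, 82, 2012.

\bibitem{DNM} T.~d'Orsi, G.~Novikov, and W.~McKelvie. Settling pure differentially private covariance estimation. arXiv:2612.11336, 2026.

\bibitem{Douglas} J.~Douglas. Solution of the problem of Plateau. \emph{Trans. Amer. Math. Soc.}, 33:263--321, 1931.

\bibitem{GLLR} R.~Ge, H.~Lee, J.~Lu, and A.~Risteski. Efficient sampling from the Bingham distribution. In \emph{ALT}, 2021.

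\bibitem{HC} Harish-Chandra. Differential operators on a semisimple Lie algebra. \emph{Amer. J. Math.}, 79:87--120, 1957.

\bibitem{HM} U.~Helmke and J.~B. Moore. \emph{Optimization and Dynamical Systems}. Springer, 1994.

\bibitem{Hoff} P.~Hoff. Simulation of the matrix Bingham--von Mises--Fisher distribution, with applications to multivariate and relational data. \emph{J. Comput. Graph. Statist.}, 18, 2009.

\bibitem{IZ} C.~Itzykson and J.-B. Zuber. The planar approximation. II. \emph{J. Math. Phys.}, 21:411--421, 1980.

\bibitem{KT} M.~Kapralov and K.~Talwar. On differentially private low rank approximation. In \emph{SODA}, 2013.

\bibitem{KGM} J.~Kent, A.~Ganeiber, and K.~Mardia. A new unified approach for the simulation of a wide class of directional distributions. \emph{J. Comput. Graph. Statist.}, 27, 2018.

\bibitem{KV} Y.~Kook and S.~Vempala. Sampling and integration of logconcave functions by algorithmic diffusion. arXiv:2411.13462, 2024.

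\bibitem{LMV} J.~Leake, C.~McSwiggen, and N.~K. Vishnoi. Sampling matrices from Harish-Chandra--Itzykson--Zuber densities with applications to quantum inference and differential privacy. In \emph{STOC}, 2021. arXiv:2011.05417.

\bibitem{LST} Y.~T. Lee, R.~Shen, and K.~Tian. Structured logconcave sampling with a restricted Gaussian oracle. In \emph{COLT}, 2021.

\bibitem{LV} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms}, 30:307--358, 2007.

\bibitem{MV} O.~Mangoubi and N.~K. Vishnoi. Sampling from log-concave distributions with infinity-distance guarantees. In \emph{NeurIPS}, 2022. arXiv:2111.04089.

\bibitem{MT} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. In \emph{FOCS}, 2007.

\bibitem{Metcalfe} A.~Metcalfe. Universality properties of Gelfand--Tsetlin patterns. arXiv:1105.1272, 2011.

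\bibitem{Muirhead} R.~Muirhead. \emph{Aspects of Multivariate Statistical Theory}. Wiley, 1982.

\bibitem{Power} S.~Power. A complexity bound for the Kent--Ganeiber--Mardia sampler for the Bingham distribution. arXiv:2608.20475, 2026.

\bibitem{Wilson} D.~B. Wilson. Determinant algorithms for random planar structures. In \emph{SODA}, 1997.

\bibitem{YD} Y.~Yun and R.~Dudeja. High-dimensional asymptotics of differentially private PCA. arXiv:2511.07270, 2025.

\end{thebibliography}

\end{document}
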